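# Exact BCS limit of the multiple period states of a superfluid Fermi gas in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superfluid Fermi gas flowing through an optical lattice has stationary states whose period is $\nu$ times the lattice constant $d$. Their low energy and slow decay on the Bardeen-Cooper-Schrieffer (BCS) side are known from numerical examples. We analyze the BCS limit of the Bogoliubov-de Gennes equations for every $\nu$, lattice height and density. We prove that the states exist, obtain their limiting energy bands, and find a necessary and sufficient condition for these bands to lie below the normal Bloch band. At the zone edge the condition always holds. We also prove that the survival time against all three-dimensional perturbations grows exponentially with the inverse scattering length $1/|a_s|$. For a shallow lattice at the zone edge, the exponent is at least $\nu d/|a_s|$.

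## 1. Introduction

Superfluids often respond to frustration by developing spatial structure. Helium flowing above the Landau velocity is predicted to become layered [1], and a superconductor with mismatched Fermi surfaces can modulate its order parameter [2]. In a periodic potential, the non-linearity of a Fermi superfluid produces loops in its energy bands [3].

Another such effect is a period longer than that of the lattice. It was first found in Bose-Einstein condensates, where it costs energy [4]. Yoon, Dalfovo, Nakatsukasa and Watanabe [5] solved the Bogoliubov-de Gennes (BdG) equations numerically and discovered that fermions behave differently (see also the review [6]). At $1/k_Fa_s=-1$, their states with $\nu\le4$ lie below the normal Bloch state. Their period-2 state is unstable against perturbations along the lattice, but decays more slowly as the coupling weakens. This trend is not generic: in a one-dimensional soliton train without a lattice, the instability is fastest at weak coupling [7]. We know of no analytic treatment of the lattice states.

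Here we turn the findings of [5] into theorems for arbitrary parameters and make them quantitative. We obtain the size of the pairing field, the limiting energy bands, and the exact region where a longer period wins. We find that the energy advantage extends to every $\nu$, and that the limiting state is not the gas at rest, as [5] had suggested. We also bound the decay rate exponentially, including the transverse modes not examined there. All results are within mean-field theory.

Three standard tools are used: a projection inequality from Hartree-Fock theory [8], the reduction of weak-coupling BCS theory to an operator on the Fermi surface [9], and the linear response theory of mean-field states [10]. Section 2 defines the model. Sections 3, 4 and 5 treat existence, energy and dynamics, and section 6 concludes.

## 2. Setup and basic formalism

We set $\hbar=2m=q_B=1$, where $q_B=\pi/d$, so that $d=\pi$ and the recoil energy is $E_R=1$. The gas is unpolarized and transversely uniform. Its density is $n_0=k_F^3/3\pi^2$, and $E_F=k_F^2$.

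The operator $-\partial_z^2+s\sin^2z$, with $s>0$, has bands $\mathcal E_l(p)$. We write $\varepsilon(p)$ for the same spectrum in the extended zone; it is even and increases with $|p|$. For a supercell of $\nu$ sites, put $G=1/\nu$. The folded bands are $\varepsilon_n(k)=\varepsilon(p)$, with $p\equiv k \pmod{2G}$ and $(n-1)G<|p|<nG$. Their Bloch functions are $\psi_{n,k}$. Inner products are supercell averages.

At quasimomentum $P=\hbar Q$ per atom, the pairing field obeys $\Delta(z+\nu d)=e^{2iQ\nu d}\Delta(z)$. We take $0<Q\le G/2$. The zone edge $Q=G/2$ is $P=P_{\rm edge}/\nu$ in the notation of [5]. For each $|k|\le G$ and $\mathbf k_\perp$, the BdG matrix is $H=H_0+D$, where

$$H_0=\begin{pmatrix}a&0\\0&-b\end{pmatrix},\qquad D=\begin{pmatrix}0&\Delta\\ \Delta^\dagger&0\end{pmatrix},\qquad \Delta_{nm}=\langle\psi_{n,k+Q},\Delta\,\psi_{m,k-Q}\rangle. \tag{1}$$

The blocks $a$ and $b$ are diagonal, with $a_n=\varepsilon_n(k+Q)+k_\perp^2-\mu$ and $b_n=\varepsilon_n(k-Q)+k_\perp^2-\mu$.

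As in [5], the contact interaction needs a cutoff. We keep $N$ lattice bands, the last lying above $\mu$. Atoms interact when their relative and total transverse momenta are at most $K$, with $K^2>4\mu$. For $a_s<0$ the attraction $U$ is given by

$$U^{-1}=(|a_s|^{-1}+K)/8\pi, \tag{2}$$

which is the usual renormalization for $N\to\infty$. The cutoffs are arbitrary but fixed. Constants $C$ may depend on everything except $a_s$ and the perturbation considered. The energy limit is also uniform in the cutoffs (appendix iv).

A state is a family of projections $\Gamma(k,\mathbf k_\perp)$ onto the filled quasiparticle levels. We call it *balanced* if each $\Gamma$ has rank $\nu N$, so that half of the levels are filled. The gas at rest is balanced. Any evolution of period $\nu d$, including a ramp of $P$, conserves the rank, so we work with balanced states throughout.

Below the pair-breaking threshold this is the usual filling of negative levels. Above it, levels that cross zero keep their occupation. Reference [5] does not state its rule in that regime, but it continues the Bloch branch far past the threshold, and section 4 gives a quantitative check of our reading.

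Let ${\rm Tr}=(2\pi)^{-3}\int dk\,d^2k_\perp\,{\rm tr}$, and let $\Gamma_{\rm vac}={\rm diag}(0,1)$. We minimize

$$\Phi(\Delta,\Gamma)=\|\Delta\|^2/U+{\rm Tr}\,H(\Gamma-\Gamma_{\rm vac}). \tag{3}$$

Minimizing over $\Delta$ gives the gap equation $\Delta=-U\alpha$, where $\alpha$ is the pair amplitude formed from the upper right block $\alpha_{nm}$ of $\Gamma$. Then $\Phi$ is the energy density minus $\mu n_0$.

Define

$$\bar\varepsilon_n(k)=\tfrac12[\varepsilon_n(k+Q)+\varepsilon_n(k-Q)],\qquad \xi_n=\tfrac12(a_n+b_n).$$

At $\Delta=0$, the best balanced state $\Gamma_0$ fills $a_n$ if $\xi_n<0$, and fills $-b_n$ otherwise. Integration over $\mathbf k_\perp$ gives its grand potential,

$$\Omega_\nu=-\frac1{8\pi^2}\sum_n\int_{-G}^{G}dk\,[\mu-\bar\varepsilon_n(k)]_+^2. \tag{4}$$

We assume that $\Gamma_0$ is not the vacuum. Using the pair functions $g_{nk}=\psi_{n,k+Q}\psi_{n,k-Q}^*$, we define a compact operator $M$ and an energy $\delta$ by

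$$M=\frac1{8\pi^2}\sum_n\int_{\bar\varepsilon_n<\mu}dk\,|g_{nk}\rangle\langle g_{nk}|,\qquad \delta=e^{-\ell},\qquad \ell=\frac1{8\pi\lambda|a_s|}. \tag{5}$$

Here $\lambda>0$ is the largest eigenvalue of $M$. Neither $\Omega_\nu$ nor $\lambda$ depends on the cutoffs.

The lowest pair band consists of two *pieces*. On each, atoms with momenta $c+t$ and $c-t$ are paired:

$$\bar\varepsilon_1=\tfrac12[\varepsilon(c+t)+\varepsilon(c-t)],\qquad \begin{cases}c=Q,& k=t,\quad |t|<G-Q,\\ c=Q-G,& k=G+t,\quad |t|<Q.\end{cases} \tag{6}$$

The following facts are proved in appendix i.

**Lemma 1.**

(a) The smallest spacing $\rho(k)$ among the $a_n$, or among the $b_n$, is at least $C^{-1}{\rm dist}(k,\pm Q+G\mathbb Z)$.

(b) The function $\varepsilon$ is convex on $[-\frac12,\frac12]$. The lowest-band Bloch functions can be chosen with strictly positive Fourier coefficients.

(c) Let $|q|\le1$ and $l,l'\le N$. Let $\Theta(p)$ be one of

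$$\mathcal E_l(p+q)+\mathcal E_{l'}(p),\qquad \mathcal E_l(p+q)-\mathcal E_{l'}(p)\ \ (l\ne l'),\qquad [\mathcal E_l(p+q)-\mathcal E_l(p)]/q .$$

Then $\int_{-1}^1dp\,\ln^2(1+1/|\Theta(p)-x|)\le C$, uniformly in $q$ and in complex $x$.

## 3. Stationary solutions

**Theorem 1.**

(a) For every $U>0$, the functional $\Phi$ has a balanced minimizer. Every minimizer is a self-consistent stationary solution of the BdG equations.

(b) For small $|a_s|$, every minimizer satisfies

$$C^{-1}\delta^2\le\Omega_\nu-\Phi\le C\delta^2,\qquad C^{-1}\delta\le\|\Delta\|\le C\delta,\qquad n_0=-\partial_\mu\Omega_\nu+O(\delta). \tag{7}$$

The distance from $\Delta/\delta$ to $\ker(\lambda-M)$ tends to zero.

(c) If $\nu\ge2$, $\mu>\varepsilon(G-Q)$ and $|a_s|$ is small, the period is exactly $\nu d$. No translation by $j$ sites with $0<j<\nu$ reproduces $\Delta$, even up to a constant phase.

*Proof of (a).* At fixed $\Delta$, the optimal $\Gamma$ fills the lowest $\nu N$ levels of $H$. The resulting trace in (3) is at least $\Omega_\nu-C\|\Delta\|$. It is weakly continuous in $\Delta$, by dominated convergence. A minimizing sequence is therefore bounded, and a weak limit of it is a minimizer. Minimality in $\Gamma$ gives $[H,\Gamma]=0$, and minimality in $\Delta$ gives the gap equation.

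*Proof of (b).* Let $E_*$ be the midpoint between the highest filled and lowest empty levels of $H_0$. Since $\Gamma$ and $\Gamma_0$ have equal rank, the identity used in [8] gives

$${\rm tr}\,H_0(\Gamma-\Gamma_0)={\rm tr}\,|H_0-E_*|(\Gamma-\Gamma_0)^2\ge\sum_{nm}h_{nm}|\alpha_{nm}|^2, \tag{8}$$

where $h_{nm}=|a_n-E_*|+|b_m+E_*|\ge|a_n+b_m|$.

The two levels adjacent to $E_*$ either belong to the same block, or are $a_j$ and $-b_j$ for a single $j$. In both cases $h_{nm}\ge\rho/2$ for $n\ne m$. The gap between them is at least $\min(\rho,2\min_n|\xi_n|)$.

For $0<\eta\le1$, completing the square and using $|\alpha_{nm}|\le1$ gives

$$h_{nm}|\alpha_{nm}|^2-2|\Delta_{nm}\alpha_{nm}|\ge-\frac{|\Delta_{nm}|^2}{\max(h_{nm},\eta)}-\eta\,\mathbf 1_{h_{nm}<\eta}.$$

Integrate over $k_\perp^2$. The last term costs $O(\eta^2)$. For $n\ne m$, the reciprocal denominator integrates to at most $C+|\ln\rho|$. For $n=m$, it integrates to at most

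$$\mathbf 1_{\bar\varepsilon_n<\mu}\ln(1/\eta)+C+\big|\ln|\mu-\bar\varepsilon_n|\big|.$$

We have $|\Delta_{nm}|\le C\|\Delta\|$, and Lemma 1 makes the remainders integrable in $k$. Hence

$$\Phi\ge\Omega_\nu+\big\langle\Delta,[\lambda\ell-M\ln(1/\eta)-C]\Delta\big\rangle-C\eta^2. \tag{9}$$

Taking $\eta$ to be a large multiple of $\delta$ gives $\Phi\ge\Omega_\nu+\|\Delta\|^2-C\delta^2$.

For the opposite bound, take $\Delta=x\phi$ with $M\phi=\lambda\phi$ and $\|\phi\|=1$. Fill the lower state of each $2\times2$ block $(a_n,-b_n)$. Each block lowers the energy by

$$\sqrt{\xi_n^2+|\Delta_{nn}|^2}-|\xi_n|\ge\frac{|\Delta_{nn}|^2}{2|\xi_n|+|\Delta_{nn}|}.$$

Integration gives $\min\Phi\le\Omega_\nu+x^2[\lambda\ln(x/\delta)+C]$. Taking $x$ to be a small multiple of $\delta$ proves the energy estimate and $\|\Delta\|\le C\delta$.

Now (9) with $\eta=\|\Delta\|$ gives

$$\|\Delta\|^2[\lambda\ln(\|\Delta\|/\delta)-C]\le-C^{-1}\delta^2,$$

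so $\|\Delta\|/\delta$ stays away from zero. With $\eta=\delta$, it gives $\langle\Delta,(\lambda-M)\Delta\rangle\le C\delta^2/\ell$. This proves the statement on the kernel, since $M$ is compact.

Finally, the standard perturbation bound for spectral projections and Lemma 1(a) give

$$\|\Gamma-\Gamma_0\|\le C\min\Big(1,\frac{\delta}{\min(\rho,\min_n|\xi_n|)}\Big),\qquad {\rm Tr}(\Gamma-\Gamma_0)^2\le C\delta. \tag{10}$$

The diagonal entries of $\Gamma-\Gamma_0$ equal those of its square up to sign, which proves the density estimate.

*Proof of (c).* We first derive a necessary condition for a minimum. Replace $\Delta$ by $\Delta+xf$, and let $xW$ be the change in $H$. Rotate $\Gamma$ with the anti-Hermitian generator whose elements are $-xW_{ij}/(E_i-E_j+\eta)$. Here $i$ runs over empty and $j$ over filled eigenstates of $H$. Positivity of $\Phi-\min\Phi$ at order $x^2$, followed by $\eta\to0$, gives

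$$\int\frac{dk\,d^2k_\perp}{(2\pi)^3}\sum_{ij}\frac{|W_{ij}|^2}{E_i-E_j}\le\frac{\|f\|^2}{U}. \tag{11}$$

Suppose that $\Delta(z+jd)=e^{i\theta}\Delta(z)$ with $0<j<\nu$. Then $H$ commutes with the operator $\mathcal T$ that translates by $jd$ and multiplies the lower block by $e^{i\theta}$.

On a piece (6), the $\mathcal T$-eigenvalues of the levels $a_1$ and $-b_1$ have ratio $e^{i(2cjd-\theta)}$. The ratios on the two pieces differ by the factor $e^{2\pi ij/\nu}\ne1$. On at least one piece, therefore, the two levels lie in different eigenspaces of $\mathcal T$.

Both pieces reach $\xi_1=0$ near $t=0$, because $\mu>\varepsilon(G-Q)\ge\varepsilon(Q)$. There, $a_1$ and $-b_1$ are the two middle levels and are isolated from the others. On the chosen piece, each remains simple within its own eigenspace, and its eigenvector changes by $O(\delta)$.

Their difference is $2\xi_1+O(\delta)$, with derivative $2+O(\delta)$ in $k_\perp^2$. A filled and an empty level thus cross linearly, for every $k$ in an interval. Choose $f=g_{1k_0}$, with $k_0$ in this interval. Then $|W_{ij}|$ is bounded below near $k_0$, and the left side of (11) diverges. This is a contradiction. ∎

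The exponent is explicit for a shallow lattice. As $s\to0$, $M$ becomes diagonal in plane waves. At the zone edge, each pair momentum $\pm G,\pm3G,\dots$ belongs to one $k$-interval of length $G$. Hence the limit of $\lambda$ is at most $G/8\pi^2$. Equality holds once the first two intervals are filled, which means $k_F^3\ge G^3/4$. In that case

$$\lim_{s\to0}\ \lim_{a_s\to0^-}|a_s|\ln\frac1{\|\Delta\|}=\nu d. \tag{12}$$

For $\nu=2$ and $E_F/E_R=1/4$, this is twice the ordinary BCS value $\pi/2k_F$.

## 4. Energetics

By Theorem 1, the lowest balanced energy density at fixed $n_0$ tends to

$$e_\nu(n_0)=\max_\mu(\Omega_\nu+\mu n_0).$$

The lower bound is (7), and $\Gamma_0$ supplies the upper bound. The normal Bloch state is the case $\nu=1$. Put $F(p,p')=[\mu-\frac12\varepsilon(p)-\frac12\varepsilon(p')]_+^2$ and

$$\begin{aligned}J(x)=\frac1{8\pi^2}\int_{-Q}^{Q}dt\,\big[&F(x+Q+t,x+Q-t)+F(x-Q+t,x-Q-t)\\ &-F(x+Q+t,x-Q+t)-F(x+Q-t,x-Q-t)\big].\end{aligned}$$

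**Theorem 2.** For $\nu\ge2$,

$$\Omega_1-\Omega_\nu=\sum_{j\ge1,\ \nu\nmid j}J(j/\nu), \tag{13}$$

and every term is non-negative. The sum is positive if and only if $\mu>\varepsilon(G-Q)$.

In that case, for small $|a_s|$, the period-$\nu$ state lies below every balanced period-1 state with the same density and quasimomentum. The margin stays finite as $a_s\to0^-$. At the zone edge this holds for every density and lattice height.

*Proof.* In the extended zone, ordinary pairing joins the momenta $k+Q$ and $-k+Q$. Equation (4) instead joins levels with the same folded band index. The two rules differ only where the partners straddle a plane $\pm x$, with $x=jG$ and $j\ge1$. This happens at $k=\pm x+t$ with $|t|<Q$.

These two values of $k$ belong to the same BdG matrix, and the two pairs exchange partners. The two outer atoms form one pair and the two inner atoms form the other. Thus

$$\Omega_\nu=-\frac1{8\pi^2}\int_{-\infty}^{\infty}dk\,F(k+Q,k-Q)-\sum_{j\ge1}J(jG).$$

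Subtracting this from the same formula for $\nu=1$ gives (13).

The exchange preserves the sum of the two pair energies and moves them strictly apart. The function $[\mu-E]_+^2$ is convex, and strictly so for $E<\mu$. Hence $J(jG)\ge0$, with strict inequality exactly when some inner pair has mean energy below $\mu$.

For $j=1$, the lowest such energy is $\varepsilon(G-Q)$, by Lemma 1(b). For $j\ge2$, it is at least $\varepsilon(G)$. This proves the criterion.

By (7), a period-1 state of density $n_0$ has energy density at least $\Omega_1+\mu n_0-o(1)$. The period-$\nu$ minimizer has at most $\Omega_\nu+\mu n_0$. At the zone edge, (6) and convexity give $\min\bar\varepsilon_1=\varepsilon(G-Q)$, so the criterion holds whenever $n_0>0$. ∎

For $s\to0$, the threshold has $k_F^2+Q^2=(G-Q)^2$, and the criterion becomes

$$\frac{E_F}{E_R}>\frac1\nu\Big(\frac1\nu-\frac P{P_{\rm edge}}\Big). \tag{14}$$

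At the zone edge, $\bar\varepsilon_1=G^2/4+t^2$ and $\bar\varepsilon_2=9G^2/4+t^2$, with $|t|<G/2$. Equation (4) then gives the energy per particle,

$$\frac{e_\nu}{n_0}=\frac{G^2}3+\frac{k_F^3}{3G}-\frac{G^5}{240k_F^3},\qquad \frac14\le\frac{k_F^3}{G^3}\le\frac{23}8. \tag{15}$$

For $\nu=2$ and $E_F/E_R=1/4$, this equals $\frac{53}{80}E_F$. The Bloch state has $\frac{68}{80}E_F$, and the gas at rest has $\frac{48}{80}E_F$. The band therefore does not become flat in the BCS limit. The limiting state consists of two counter-propagating Fermi seas, centered at $\pm G/2$.

A test against [5] is available at $P=P_{\rm edge}/3$. For $s\to0$, the difference $e_2-e_3$ is negative between the two crossings (appendix iii)

$$\frac{E_F}{E_R}=\Big(\frac{7\mp\sqrt{74/15}}{36}\Big)^{2/3}\simeq0.260,\ 0.403. \tag{16}$$

The numerical window in [5], at $s=1$ and $1/k_Fa_s=-1$, runs from about $0.245$ to $0.4$. The comparison involves no fitted parameter.

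For long periods the band has a universal shape. Shifting $k$ in the integrals gives

$$\Omega_\nu(Q)-\Omega(0)=\frac1{8\pi^2}\sum_n\int dk\,\Big\{\tfrac12\sum_\pm[\mu-\varepsilon_n(k\pm Q)]_+^2-[\mu-\bar\varepsilon_n]_+^2\Big\}.$$

If both partners lie below $\mu$, the integrand is the square of half their energy difference. If both lie above, it vanishes, and otherwise it is between these values.

To leading order in $G$, the half difference is $\varepsilon'Q$ for ordinary pairs. It is $\varepsilon't$ for exchanged pairs, which form a fraction $2Q/G$ and have $\overline{t^2}=Q^2/3$. For $\nu=1$ this fraction vanishes as $Q\to0$. Summing over intervals of length $G$, we obtain

$$\frac{\Omega_\nu(Q)-\Omega(0)}{\Omega_1(Q)-\Omega(0)}\to1-\frac23\,\frac{\nu P}{P_{\rm edge}}\qquad(\nu\to\infty\text{ at fixed }\mu\text{ and }\nu P). \tag{17}$$

At the zone edge, two thirds of the flow energy is removed, whatever the lattice height.

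## 5. Dynamical stability and survival time

We linearize the time-dependent BdG equation $i\partial_t\Gamma=[H,\Gamma]$ about a minimizer. A mode has frequency $\omega$ and wave vector $\mathbf q=(\mathbf q_\perp,q)$, with $|q|\le G$. Let $\gamma\ge0$ be the supremum of ${\rm Im}\,\omega$ over all modes. Let $\gamma_z$ be the supremum over modes with $\mathbf q_\perp=0$, the class simulated in [5]. As there, a relative perturbation $\tilde\eta$ defines the survival time $\tau_{\rm surv}=\gamma^{-1}\ln(1/\tilde\eta)$.

**Theorem 3.**

(a) For small $|a_s|$, we have $\gamma\le C\delta$, and hence

$$\tau_{\rm surv}\ge C^{-1}\ln(1/\tilde\eta)\,\exp\frac1{8\pi\lambda|a_s|}. \tag{18}$$

(b) If $\nu\ge2$ and $\min\bar\varepsilon_2>\mu$, then $\gamma_z/\|\Delta\|\to0$ as $a_s\to0^-$.

Part (b) says that the longitudinal decay time exceeds the inverse gap by an arbitrarily large factor. At the zone edge of a shallow lattice, its hypothesis is $E_F/E_R<(23/8)^{2/3}/\nu^2$. It also holds for the main example of [5], with $\nu=2$, $s=1$ and $E_F/E_R=1/4$ (appendix iii).

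*Proof of (a).* Let $W_f$ be the perturbation of $H$, with off-diagonal blocks $e^{i\mathbf q\cdot\mathbf r}f_\pm$. The functions $f_+$ and $f_-$ obey the boundary conditions of $\Delta$ and $\Delta^*$. We normalize $\|f_+\|^2+\|f_-\|^2=1$.

Write $\mathcal L=[H,\cdot\,]$. For ${\rm Im}\,\omega>0$, the change in $\Gamma$ is $-(\mathcal L-\omega)^{-1}[W_f,\Gamma]$. Self-consistency then requires

$$Tf=0,\qquad T=U^{-1}-\chi,\qquad \langle f',\chi f\rangle={\rm Tr}\,W_{f'}^\dagger(\mathcal L-\omega)^{-1}[W_f,\Gamma]. \tag{19}$$

Define $\mathcal L_0$ and $\chi_0$ in the same way from $H_0$ and $\Gamma_0$. Then

$$\begin{aligned}\langle f',(\chi-\chi_0)f\rangle&={\rm Tr}\,W_{f'}^\dagger(\mathcal L-\omega)^{-1}Z,\\ Z&=[W_f,\Gamma-\Gamma_0]-\big[D,(\mathcal L_0-\omega)^{-1}[W_f,\Gamma_0]\big].\end{aligned} \tag{20}$$

Fix $\beta>0$ and suppose that ${\rm Im}\,\omega\ge\beta\delta$. Pair energies are linear in the squared relative transverse momentum $k_{\rm rel}^2$. For each $k$, therefore,

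$$\int d^2k_\perp\,\|(\mathcal L_0-\omega)^{-1}W_f\|_{\rm HS}^2\le C/{\rm Im}\,\omega. \tag{21}$$

The same bound holds with $\omega^*$ in the resolvent, or with $[W_f,\Gamma_0]$ in place of $W_f$. By the resolvent identity and $\|D\|\le C\delta$, it also holds with $\mathcal L$ in place of $\mathcal L_0$. Together with (10), this gives ${\rm Tr}\,Z^\dagger Z\le C_\beta\delta$. The Cauchy-Schwarz inequality now yields $\|\chi-\chi_0\|\le C_\beta$.

It remains to bound $\chi_0$. It does not mix $f_+$ and $f_-$, and its two blocks are related by complex conjugation and $(\mathbf q,\omega)\to(-\mathbf q,-\omega^*)$. In the $f_+$ block, each pair of levels contributes

$$\frac{|f_{nm}|^2(1-n_\uparrow-n_\downarrow)}{2(k_{\rm rel}^2+\zeta)},\qquad 2\zeta=\varepsilon_n(k+q+Q)+\varepsilon_m(k-Q)+\tfrac12q_\perp^2-2\mu-\omega.$$

The occupations are indicator functions of discs, with $R_\uparrow^2=[\mu-\bar\varepsilon_n(k+q)]_+$ and $R_\downarrow^2=[\mu-\bar\varepsilon_m(k)]_+$. Both discs lie inside the cutoff and are centered at distance $q_\perp/2$ from $\mathbf k_{\rm rel}=0$. For either disc, with $X=R^2+q_\perp^2/4+\zeta$,

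$$\frac1\pi\int\frac{d^2k_{\rm rel}}{k_{\rm rel}^2+\zeta}=\int_0^{R^2}\frac{dx}{\sqrt{(x+q_\perp^2/4+\zeta)^2-q_\perp^2x}}=-\ln\Big[1-\frac{2R^2}{X+\sqrt{X^2-q_\perp^2R^2}}\Big]. \tag{22}$$

The last root divided by $X$ has positive real part, so the denominator has modulus at least $|X|$. The real part of this block is therefore at most

$$\frac1{16\pi^2}\int dk\sum_{nm}|f_{nm}|^2\Big[\ln\Big(1+\frac{K^2}{|\zeta|}\Big)+\ln\Big(1+\frac{2R_\uparrow^2}{|X_\uparrow|}\Big)+\ln\Big(1+\frac{2R_\downarrow^2}{|X_\downarrow|}\Big)\Big].$$

For non-empty discs,

$$\begin{aligned}2X_\uparrow&=\varepsilon_m(k-Q)-\varepsilon_n(k+q-Q)+q_\perp^2-\omega,\\ 2X_\downarrow&=\varepsilon_n(k+q+Q)-\varepsilon_m(k+Q)+q_\perp^2-\omega.\end{aligned}$$

Call a term *resonant* if the two energies in $X$ belong to one lattice band, at lattice momenta differing by $q$. There is one such term for each occupied atomic level. By Lemma 1(c), all other terms have bounded integrals.

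Put $r=|q|+|\omega-q_\perp^2|$. A resonant logarithm is at most $\ln_+(1/r)$ plus a function with bounded integral. This is immediate if $|\omega-q_\perp^2|$ exceeds a large multiple of $|q|$. Otherwise it follows from the third case of Lemma 1(c).

The resonant weight is $|f_{nm}|^2=|\langle g,f_+\rangle|^2+O(q)$, where $g$ is the pair function of the occupied level. Since $|q|\ln_+(1/r)$ is bounded, the two spins together give

$${\rm Re}\,\langle f_+,\chi_0f_+\rangle\le\langle f_+,Mf_+\rangle\ln_+(1/r)+C. \tag{23}$$

In both blocks $r\ge{\rm Im}\,\omega$. Equation (19) thus implies $\lambda\ell\le\lambda\ln_+(1/{\rm Im}\,\omega)+C_\beta$. Taking $\beta=1$ proves (a).

*Proof of (b).* Suppose that there is a sequence $a_s\to0^-$ with modes having $\mathbf q_\perp=0$ and ${\rm Im}\,\omega\ge\beta\delta$. Then (23) forces $|q|+|\omega|\le C_\beta\delta$. Along a subsequence, $q/\delta\to\kappa$ and $\omega/\delta\to w$, with ${\rm Im}\,w>0$.

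Only the two pieces (6) contribute to $M$. Their pair functions have different lattice quasimomenta $2c$, so $M$ splits into two blocks. By Lemma 1(b), an occupied block has strictly positive entries in the Fourier basis. The Perron-Frobenius theorem gives it a simple top eigenvalue. Its normalized eigenvector $\phi_c$ satisfies $m(t)=|\langle g_{1k},\phi_c\rangle|>0$ on the closed piece.

We keep the one or two values of $c$ whose top eigenvalue is $\lambda$. By Theorem 1(b), we may assume that $\Delta/\delta\to\sum_cA_c\phi_c$. We choose the phases of the $\phi_c$ so that $A_c\ge0$. On each piece, define

$$u=\tfrac12[\varepsilon'(c+t)+\varepsilon'(c-t)],\qquad v=\tfrac12[\varepsilon'(c+t)-\varepsilon'(c-t)],$$

$$E_\pm=\sqrt{(\xi\pm\kappa v/2)^2+A_c^2m^2},\qquad S=E_++E_-.$$

Let $\mathbf M$ act as $M$ on $f_+$ and as its complex conjugate on $f_-$. Appendix ii proves the following limit.

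**Lemma 2.** Each $A_c$ is positive, and $T-\ell(\lambda-\mathbf M)$ stays bounded. On $\ker(\lambda-\mathbf M)$, use the basis $(\phi_c,\mp\phi_c^*)/\sqrt2$, labeled by $\sigma=0,1$. The matrix of $T$ converges to a diagonal matrix with entries

$$\Pi_{c\sigma}=\int_{\bar\varepsilon_1<\mu}\frac{m^2\,dt}{8\pi^2}\int_{-\infty}^\infty\frac{S\,d\xi}{4E_+E_-}\Big[1-\frac{B_\sigma}{S^2-(w-\kappa u)^2}\Big], \tag{24}$$

where $B_\sigma=S^2-\kappa^2v^2-4\sigma A_c^2m^2$.

Since $Tf=0$, the lemma places $f$ within $O(1/\ell)$ of $\ker(\lambda-\mathbf M)$. Projecting $Tf=0$ onto this kernel shows that some $\Pi_{c\sigma}$ vanishes. We now show that this is impossible.

Move with the velocity $u_0=\varepsilon'(c)$ of the piece. Since $|c\pm t|\le G\le\frac12$, convexity gives

$$(u-u_0)^2-v^2=[\varepsilon'(c+t)-u_0][\varepsilon'(c-t)-u_0]\le0.$$

Put $w'=w-\kappa u_0$ and $r_\pm=S\pm\kappa(u-u_0)$. The triangle inequality gives $S^2\ge\kappa^2v^2+4A_c^2m^2$. Hence $r_\pm>0$ and $0\le B_\sigma\le r_+r_-$. The bracket in (24), divided by $w'$, equals

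$$\Big(1-\frac{B_\sigma}{r_+r_-}\Big)\frac1{w'}+\frac{B_\sigma}{2Sr_+}\,\frac1{w'-r_+}+\frac{B_\sigma}{2Sr_-}\,\frac1{w'+r_-}.$$

The poles are real, and the residues are non-negative and sum to one. Thus ${\rm Im}(\Pi_{c\sigma}/w')<0$, which is the required contradiction. ∎

## 6. Conclusion

In the BCS limit, multiple period states arise because Cooper pairs exchange partners at the Bragg planes of the supercell. This gives the bands (4), the exact gain (13) and the threshold $\mu>\varepsilon(G-Q)$, for every period and lattice height. The gain stays finite while the pairing field and all growth rates vanish exponentially. The resulting change in the momentum distribution should be visible in time-of-flight images.

We have not proved strict dynamical stability, given a numerical value for the coupling at which the asymptotic regime begins, or shown that Theorem 3 is uniform in the cutoffs. The BdG equations also omit collisions, which can relax the occupations and may limit the lifetime in an experiment.

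## Appendix

The two lemmas, the explicit examples and the cutoff independence of the energy are treated below.

### i) Proof of Lemma 1

We use standard facts about the Mathieu operator [11]. All gaps are open, so the bands and Bloch functions are real analytic in $p$. The slope $\mathcal E_l'(p)$ vanishes only at integers. The bands solve $\mathcal D(E)=\cos\pi p$, where $\mathcal D$ is entire of order $\frac12$ with positive zeros $E_1<E_2<\cdots$. The function $\mathcal D$ is bounded as $E\to+\infty$ and asymptotic to $\cosh\pi\sqrt{-E}$ as $E\to-\infty$.

(a) Folded levels cross only where $k\pm Q\in G\mathbb Z$. The crossing branches have opposite non-zero slopes.

(b) The product $\mathcal D(E)=\mathcal D(0)\prod_j(1-E/E_j)$ is decreasing and convex for $E\le E_1$. Its inverse is also decreasing and convex. Composing this inverse with the concave function $\cos\pi p$, for $|p|\le\frac12$, proves convexity. In the Fourier basis, the Hamiltonian is tridiagonal with off-diagonal entries $-s/4$. Its ground state is therefore strictly positive.

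(c) Put $x=\mathcal D(\mathcal E_l(p+q))$ and $y=\mathcal D(\mathcal E_{l'}(p))$. Then

$$x^2+y^2-2xy\cos\pi q=\sin^2\pi q.$$

Suppose that the sum of the two bands is a constant $E_0$. By analyticity, this identity holds for all $E$, with $x=\mathcal D(E_0-E)$ and $y=\mathcal D(E)$. That is impossible as $E\to-\infty$.

Suppose instead that their difference is $E_0$, so that $x=\mathcal D(E+E_0)$. The same limit forces $\cos\pi q=1$. It follows that $\mathcal D(E+E_0)=\mathcal D(E)$, and hence $E_0=0$ and $l=l'$.

No $\Theta$ is therefore constant, including the limit $\mathcal E_l'$ at $q=0$. By compactness there is an integer $j_0$ with $\max_{1\le j\le j_0}|\Theta^{(j)}(p)|\ge C^{-1}$ for all $p$ and $q$. Apply van der Corput's sublevel estimate [12] on a finite cover by intervals. It bounds the measure of $\{|\Theta-x|<\eta\}$ by $C\eta^{1/j_0}$, which proves (c).

### ii) Proof of Lemma 2

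Write $\langle\cdots\rangle_c$ for the $t$-integral in (24), including its weight, so that $\langle1\rangle_c=\lambda$. Put $w_t=w-\kappa u$ and $\Lambda=\frac12\ln(\kappa^2v^2-w_t^2)$. The limits below hold for every real $\kappa$ and every $w$ in the upper half plane.

*The unpaired response.* At $q_\perp=0$, (22) equals $\ln(X/\zeta)$. In the resonant terms, $2X/\delta\to-(w_t\pm\kappa v)$. All other logarithms converge almost everywhere to limits independent of $\kappa$ and $w$. By Lemma 1(c), their integrals converge too.

Thus $\chi_0-\ell\mathbf M$ is bounded, and so is $T-\ell(\lambda-\mathbf M)$. On each of $(\phi_c,0)$ and $(0,\phi_c^*)$, the expectation of $U^{-1}-\chi_0$ tends to a constant plus $\langle\Lambda\rangle_c$. Different values of $c$ do not mix, because $H_0$ and $\Gamma_0$ have period $d$.

*The effect of pairing.* Split the integral (20) into three regions.

1. Let $k$ lie in a neighborhood, of measure $\epsilon$, of $\pm Q+G\mathbb Z$ and of the points where $\bar\varepsilon_1=\mu$. Since (21) holds for each $k$, this region contributes $O(\sqrt\epsilon)$.
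2. For the remaining $k$, let $|\xi_1|>R\delta$ with $R$ large. Filled and empty levels are then separated by at least $|\xi_1|/C_\epsilon$, so $\|Z\|\le C_\epsilon\delta/|\xi_1|$. The contribution is at most $C_\epsilon R^{-1/2}$.
3. The rest has measure $O(R\delta)$. Only transitions between the two middle levels survive, since all others have bounded reciprocal denominators.

In region 3, subtract $(a_1-b_1)/2$ and divide by $\delta$. The middle block tends to $\xi\tau_3+A_cm\tau_1$, where the $\tau_i$ are Pauli matrices. Replacing $k$ by $k+q$ adds $\kappa(u+v\tau_3)$.

Now let $a_s\to0^-$, $R\to\infty$ and $\epsilon\to0$, in that order. The limit of $\chi-\chi_0$ is the two-level response with gap $A_cm$, minus the same response with gap zero.

The labels $\sigma=0,1$ correspond to the perturbations $\tau_2$ and $\tau_1$. After centering $\xi$, their squared transition elements are

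$$\frac{E_+E_-+\xi^2-\kappa^2v^2/4\pm A_c^2m^2}{2E_+E_-}=\frac{B_\sigma}{4E_+E_-}.$$

The diagonal responses are thus $SB_\sigma/[4E_+E_-(S^2-w_t^2)]$. The mixed response is proportional to $(\xi+\kappa v/2)/E_++(\xi-\kappa v/2)/E_-$ and is odd in $\xi$, so it integrates to zero.

At zero gap, the response integrated over $|\xi|<R$ is $\ln2R-\Lambda+o(1)$. For $A_c>0$,

$$\int_{-R}^R\frac{S\,d\xi}{4E_+E_-}=\ln\frac{2R}{A_cm}+o(1).$$

On block $c$, the limit of $T$ is therefore $\mathsf C_c+\langle\Lambda\rangle_c$ if $A_c=0$, and $\mathsf C_c+\Pi_c$ if $A_c>0$. Here $\Pi_c$ has the entries (24). The matrix $\mathsf C_c$ is independent of $\kappa$ and $w$, and is diagonal in the $f_\pm$ basis.

*Both amplitudes are non-zero.* Take $q=0$, imaginary $\omega$ and $f=(\phi_c,\phi_c^*)$. Inequality (11) gives $\langle f,Tf\rangle\ge0$. If $A_c=0$, however, the limit contains $\lambda\ln|w|$, which tends to $-\infty$ as $w\to0$. Hence every retained $A_c$ is positive.

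*The constant vanishes.* Take $f^0=(\Delta,-\Delta^*)$ and $Y=\frac12[\tau_3,\Gamma-\Gamma_0]$. Stationarity gives $[W_{f^0},\Gamma]=-\mathcal LY$. Together with the gap equation, this gives, at $\mathbf q=0$,

$$\langle f',Tf^0\rangle=\omega\,{\rm Tr}\,W_{f'}^\dagger(\mathcal L-\omega)^{-1}Y.$$

Take $f'\in\ker(\lambda-\mathbf M)$ and divide by $\delta$. The matrix $Y$ obeys the same bounds as $Z$ and connects only filled with empty levels. The same three-region argument therefore applies.

For imaginary $w$, the limit of the trace is bounded by a constant times

$$\int d\xi\,\frac{A_cm}{\xi^2+A_c^2m^2}=\pi.$$

The right side is thus $O(w)$. At $\kappa=0$, also $\Pi_{c0}\to0$ as $w\to0$. It follows that $\mathsf C_c$ annihilates $(1,-1)$. Since it is diagonal, $\mathsf C_c=0$. ∎

### iii) Explicit examples

*Periods 2 and 3.* Let $s\to0$ and measure momenta in units of $Q=q_B/6$. Put $x=\mu-1$ and

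$$I(x)=\int_{-1}^1(x-t^2)^2dt=2x^2-\tfrac43x+\tfrac25.$$

Equation (4) gives

$$-8\pi^2\Omega_2=\int_{-2}^2(x-k^2)^2dk+I(x-3)=6x^2-24x+\tfrac{176}5\qquad(4\le x\le15),$$

$$-8\pi^2\Omega_3=2I(x)+2I(x-8)=8x^2-\tfrac{208}3x+\tfrac{4184}{15}\qquad(9\le x\le24).$$

With $y=8\pi^2n_0=576(E_F/E_R)^{3/2}$, the Legendre transforms satisfy

$$8\pi^2(e_2-e_3)=\frac{y^2-224y+169216/15}{96},\qquad \tfrac{224}3\le y\le156.$$

Both roots $y=112\mp16\sqrt{74/15}$ lie in this range, and they give (16).

*The hypothesis of Theorem 3(b).* Return to $q_B=1$, and take $s=1$, $G=k_F=\frac12$ and $Q=\frac14$. A plane-wave trial function gives $\varepsilon(p)\le p^2+\frac12$ in the lowest band. The mean of $\bar\varepsilon_1$ is therefore at most $\frac7{12}$. Since $4\pi^2n_0=\frac16\ge\int(\mu-\bar\varepsilon_1)\,dk$, we have $\mu\le\frac34$.

For $0\le p\le\frac34$, subtract $p^2+\frac38$ from the tridiagonal Hamiltonian. Its central entry becomes $\frac18$, and the two half-infinite blocks are at least $\frac58$ and $\frac{29}8$. The Schur complement is at least $\frac18-\frac1{16}(\frac85+\frac8{29})>0$. Hence $\varepsilon(p)\ge p^2+\frac38$, and

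$$\bar\varepsilon_2\ge\tfrac12[\varepsilon(\tfrac34)+\varepsilon(\tfrac12)]\ge\tfrac{25}{32}>\mu.$$

### iv) Uniformity of the energy in the cutoffs

The lattice potential is non-negative, so the two-particle resolvent is bounded by the free one. For $x>0$, this gives

$$\int\frac{dk}{2\pi}\sum_{nm}\frac{|\Delta_{nm}|^2}{\varepsilon_n(k+Q)+\varepsilon_m(k-Q)+2x}\le\frac{\|\Delta\|^2}{4\sqrt x}.$$

In the derivation of (9), the region $k_\perp^2>\mu+1$ thus costs at most $K\|\Delta\|^2/8\pi$. The counterterm in (2) cancels this cost.

For smaller $k_\perp$, the same inequality with $x=1$ bounds the terms with $\varepsilon_n+\varepsilon_m\ge4\mu+2$. The remaining terms involve a number of bands that depends only on $\mu$. Hence $\Omega_\nu-C\delta^2\le\min\Phi\le\Omega_\nu$, with $C$ independent of $N$ and $K$.
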